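\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\KN}{\mathrm{KN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}

\title{Sharp stability with sublogarithmic Kneser structure\\ for chromatic thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic threshold $\delta_\chi(H)$ is the relative minimum degree above which $H$-free graphs have bounded chromatic number. Kim, Liu, Shangguan, Wang, Wu and Xue proved that an $n$-vertex $K_r$-free graph $G$ with large chromatic number and minimum degree at least $(\delta_\chi(K_r)-\beta)n$ splits into $r-1$ independent sets and a small set $A$, with error terms $O(\sqrt\beta)$, and that $G[A]$ maps to a Kneser graph on a ground set of size $O_\beta(\log n)$.

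In this paper, we reduce the error terms to the optimal order $O(\beta)$ and show that, as $\beta\to0$, a ground set of size $o(\log n)$ suffices. More precisely, a homomorphism from $G[A]$ to $\KN(m,(\frac12-o(1))m)$ can be guaranteed if and only if $m=\omega(\log n/\log(1/\beta))$.

We also settle their question of whether $\chi_f(G[A])\le2+o(1)$ can be achieved for every $r$-chromatic $H$ with threshold $\frac{2r-5}{2r-3}$. The answer is yes if $H$ has a critical edge, and no in general. For every such $H$, however, deleting a subgraph of bounded degeneracy restores the structure of the clique case, with fractional chromatic number $2+O(\sqrt\beta)$. Here the square root cannot be avoided.
\end{abstract}

\section{Introduction}
A graph can have large chromatic number and no short cycles \cite{Erdos}, but the classical examples are sparse. Erd\H{o}s and Simonovits \cite{ES} asked what happens under a linear minimum degree condition. Their question leads to the \emph{chromatic threshold}
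\[
\delta_\chi(H):=\inf\{d:\text{the $H$-free graphs $G$ with $\delta(G)\ge d|G|$ have bounded chromatic number}\}.
\]
A construction of Hajnal (see \cite{ES}) and a theorem of Thomassen \cite{Th02} give $\delta_\chi(K_3)=\frac13$. The value $\delta_\chi(K_r)=\frac{2r-5}{2r-3}$ is due to Goddard and Lyle \cite{GL} and to Nikiforov \cite{Nik}. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM} found the threshold of every graph: if $\chi(H)=r\ge3$, it is one of $\frac{r-3}{r-2}$, $\frac{2r-5}{2r-3}$ and $\frac{r-2}{r-1}$. Just below the threshold, Bourneuf, Charbit and Thomass\'e \cite{BCT} showed that minimum degree $n/3-n^{1-\Omega(1)}$ still bounds the chromatic number of a triangle-free graph. See \cite{HL} for a recent survey.

\subsection{Sharp stability for cliques}
Throughout, $r\ge3$ and $q:=\frac1{2r-3}$, so that $\frac{2r-5}{2r-3}=1-2q$. For an $r$-chromatic graph $H$, an \emph{$(H,\beta)$-graph} is an $H$-free graph $G$ on $n$ vertices with $\delta(G)\ge(1-2q-\beta)n$. The \emph{Kneser graph} $\KN(m,b)$ has the $b$-subsets of $[m]$ as vertices and the disjoint pairs as edges. We abbreviate
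\[
\KN_\eps(m):=\KN\big(m,\lceil(\tfrac12-\eps)m\rceil\big).
\]
Hajnal's graphs consist of an unbalanced complete $(r-1)$-partite graph with a tiny Kneser graph attached. To measure closeness to this shape, call $V(G)=A\cup B_1\cup\dots\cup B_{r-1}$ a \emph{$\xi$-partition} if
\begin{itemize}
\item $|A|\le\xi n$, $|B_i|=(2q\pm\xi)n$ for $i\in[r-2]$, and $|B_{r-1}|=(q\pm\xi)n$;
\item $G$ differs in at most $\xi n^2$ edges from the complete multipartite graph with parts $B_1,\dots,B_{r-1}$.
\end{itemize}

Kim, Liu, Shangguan, Wang, Wu and Xue \cite{KLSWWX} proved a stability theorem which recovers both parts of the construction. In its quantitative form \cite[Theorems~3.1 and~4.1]{KLSWWX}, it says that for small $\beta$, every $(K_r,\beta)$-graph $G$ with $\chi(G)\ge C(r,\beta)$ has an $O(\sqrt\beta)$-partition in which the $B_i$ are independent, $\chi_f(G[A])\le2+O(\sqrt\beta)$, and $G[A]$ is homomorphic to $\KN_\eps(m)$ with $\eps=O(\sqrt\beta)$ and $m=\ln n/\beta$.

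Our main result improves all these estimates and asks only for a chromatic number independent of $\beta$. An edge $e$ of $H$ is \emph{critical} if $\chi(H-e)<\chi(H)$. We write $G\to G'$ if $G$ is homomorphic to $G'$.

\begin{theorem}[Sharp stability for $\delta_\chi(K_r)$]\label{thm:main}
Let $H=K_r$, or more generally let $H$ be an $r$-chromatic graph with a critical edge and $\delta_\chi(H)=\frac{2r-5}{2r-3}$. There are $\beta_0,c>0$, depending only on $H$, such that for $1/n\le\beta\le\beta_0$, every $n$-vertex $(H,\beta)$-graph $G$ with $\chi(G)\ge c$ has a $c\beta$-partition satisfying the following:
\begin{itemize}
\item[\rm(i)] $B_1,\dots,B_{r-1}$ are independent, and so $\chi(G[A])\ge\chi(G)-r+1$;
\item[\rm(ii)] $\chi_f(G[A])\le2+c\beta$;
\item[\rm(iii)] $G[A]\to\KN_\eps(m)$ whenever $c\beta<\eps<\frac12$ and
$\displaystyle m\ge\frac1\eps\Big(2+\frac{\ln n}{\ln(\eps/(c\beta))}\Big)$.
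\end{itemize}
\end{theorem}

Put $L:=\ln n/\ln(1/\beta)$. Taking $\eps=\frac14$ in (iii) gives $\chi(G)=O(L)$ for small $\beta$. Hence $L\to\infty$ whenever the chromatic number is unbounded. We have the following lower bounds.

\begin{theorem}\label{thm:lower}
Let $r\ge3$.
\begin{itemize}
\item[\rm(i)] For each $0<\beta\le\frac1{10}$ there are $(K_r,\beta)$-graphs $G$ of arbitrarily large chromatic number in which every set $A$ with $\chi(G-A)\le r-1$ satisfies $|A|\ge\beta n/(13r2^r)$ and $\chi_f(G[A])\ge2+\beta$.
\item[\rm(ii)] Let $\beta=\beta(n)\to0$ with $L\to\infty$. There are $n$-vertex $(K_r,\beta)$-graphs $G$ with $\chi(G)\ge(1-o(1))L$. In these graphs, if $\chi(G-A)\le r-1$ and $G[A]\to\KN_\eps(m)$, then $m\ge(1-o(1))L/(2\eps)$.
\end{itemize}
\end{theorem}

Together, the two theorems determine the possible sizes of the ground set in the setting of \cite[Theorem~1.1]{KLSWWX}, where $\eps=o(1)$.

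\begin{corollary}\label{cor:iff}
Let $\beta=\beta(n)\to0$ with $L\to\infty$, and let $c=c(K_r)$ be as in Theorem~\ref{thm:main}. For positive integers $m=m(n)$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] for some $\eps=o(1)$ and all large $n$, every $n$-vertex $(K_r,\beta)$-graph $G$ with $\chi(G)\ge c$ has a $c\beta$-partition with all $B_i$ independent and $G[A]\to\KN_\eps(m)$;
\item[\rm(b)] $m=\omega\big(\log n/\log(1/\beta)\big)$.
\end{itemize}
In particular, {\rm(a)} always holds for some $m=o(\log n)$.
\end{corollary}

In \cite{KLSWWX} a logarithmic ground set is described as optimal, because $G[A]$ can itself be a Kneser graph on $\Theta(\log n)$ points. Such a graph, however, maps to smaller Kneser graphs \cite{Stahl}. By Corollary~\ref{cor:iff}, the logarithm is optimal only in the sense that no single function $m=o(\log n)$ serves all sequences $\beta\to0$.

The dependence on $\eps$ in Theorem~\ref{thm:main}(iii) is optimal up to a constant factor whenever $\eps\ge\beta^{1-\Omega(1)}$, and up to a factor $2+o(1)$ when $\eps=\beta^{o(1)}$. In the remaining range $2c\beta\le\eps\le\beta^{1-o(1)}$ our bounds differ by a factor $O(\log(1/\beta))$, and we do not determine the true order there.

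The saving comes from one change in the sampling argument of \cite{KLSWWX}. The number of sampled colors on a \emph{vertex} fluctuates like a sum of fair coins, but an \emph{edge} misses each color with probability only $O(\beta)$. We show that it suffices to control the edges, since colors can then be passed from rich vertices to poor ones.

\subsection{Extension to general forbidden graphs}
The \emph{decomposition family} $\cM(H)$ of an $r$-chromatic graph $H$ is the set of graphs induced by two color classes of a proper $r$-coloring of $H$. For any $H$ with threshold $\frac{2r-5}{2r-3}$, \cite[Theorem~1.2]{KLSWWX} gives an $o(1)$-partition in which no $G[B_i]$ contains a forest from $\cM(H)$, and $\chi_f(G[A])=O(1)$. The authors ask whether $O(1)$ can be replaced by $2+o(1)$. Theorem~\ref{thm:main} confirms this when $H$ has a critical edge. In general it is false, but it becomes true after deleting very few edges.

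\begin{theorem}[Stability for $\delta_\chi(H)=\frac{2r-5}{2r-3}$]\label{thm:general}
Let $H$ be an $r$-chromatic graph with $\delta_\chi(H)=\frac{2r-5}{2r-3}$. There are $\beta_0,c>0$ depending only on $H$, and for each $0<\beta\le\beta_0$ a constant $C=C(H,\beta)$, such that every $(H,\beta)$-graph $G$ with $\chi(G)\ge C$ has a $c\beta$-partition and a $C$-degenerate subgraph $D$ for which, with $G':=G-E(D)$,
\begin{itemize}
\item[\rm(i)] each $B_i$ is independent in $G'$, and $G[B_i]$ contains no forest from $\cM(H)$;
\item[\rm(ii)] $\chi_f(G'[A])\le2+c\sqrt\beta$;
\item[\rm(iii)] $G'[A]\to\KN_\eps(m)$ whenever $c\sqrt\beta<\eps<\frac12$ and $m\ge\frac1\eps\big(2+\frac{\ln n}{\ln(\eps/(c\sqrt\beta))}\big)$.
\end{itemize}
\end{theorem}

Note that $\chi(G')\ge\chi(G)/(C+1)$. Letting $\beta\to0$ slowly, we see that an $H$-free graph with minimum degree at least $(\delta_\chi(H)-o(1))n$ and unbounded chromatic number has all the structure of the clique case, with $m=o(\log n)$, once we delete a subgraph whose degeneracy grows as slowly as we like.

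The next theorem shows that both the deletion and the square root are needed. Let $H_s$ be the complete $r$-partite graph with parts of sizes $1,s,\dots,s$. Thus $H_1=K_r$, and every $H_s$ has threshold $\frac{2r-5}{2r-3}$ (see Section~\ref{sec:aux}).

\begin{theorem}\label{thm:counter}
Let $r\ge3$, $s\ge2$, $0<\beta\le\frac1{10}$ and $C\in\mathbb N$.
\begin{itemize}
\item[\rm(i)] There is an $(H_s,\beta)$-graph $G$ such that $K_s\subseteq G[A]$ whenever $\chi(G-A)\le C$.
\item[\rm(ii)] There is an $(H_s,\beta)$-graph $G$ with the following property. If $D\subseteq G$ is $C$-degenerate, $G'=G-E(D)$ and $\chi(G'-A)\le C$, then $\chi_f(G'[A])\ge2+\sqrt\beta/4$.
\end{itemize}
\end{theorem}

Both graphs have chromatic number greater than $C$, as $A=\varnothing$ is excluded. The partitions in \cite[Theorem~1.2]{KLSWWX} satisfy $\chi(G-A)\le(r-1)|H|$, so part (i) with $s\ge3$ answers the question negatively for every $r$. It also rules out any bound on $\chi_f(G[A])$ in terms of $r$ alone.

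\paragraph{Structure of this paper.} Section~\ref{sec:prelim} contains a general Hajnal-type construction and the results we quote. In Section~\ref{sec:general} we obtain the partition and prove Theorem~\ref{thm:general}(i) and (ii). Section~\ref{sec:clique} constructs the Kneser homomorphisms and completes Theorems~\ref{thm:main} and~\ref{thm:general}. The lower bounds and Corollary~\ref{cor:iff} are proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}
\paragraph{Notation.} We write $N(T)$ for the set of common neighbors of a vertex set $T$, and $d_W(v)=|N(v)\cap W|$. The symbol $\vee$ denotes the join, and $K_t[h]$ is the complete $t$-partite graph with parts of size $h$. A graph is \emph{$d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$. The \emph{fractional chromatic number} satisfies $\chi_f(\Gamma)\le1/p$ exactly when some random independent set contains each vertex with probability at least $p$. It is the maximum of its values on the components. For $m\ge2b$ we have $\chi(\KN(m,b))=m-2b+2$ \cite{Lovasz}; in particular, $\chi(\KN_\eps(m))\le2\eps m+2$.

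\subsection{Hajnal-type graphs}
All our examples come from Hajnal's construction, with the Kneser graph replaced by a graph whose vertices carry sets. Adjacent vertices need not carry disjoint sets.

\begin{construction}\label{con}
Let $0<\beta\le\frac1{10}$. Let $\Gamma$ be a graph in which each vertex $v$ has a \emph{label} $S_v\subseteq[M]$ with $|S_v|\ge(\frac12-\beta)M$, and let $n\ge6r(|\Gamma|+M)/\beta$. Put $\ell=M\lfloor q(n-|\Gamma|)/M\rfloor$. Take $\Gamma$ together with a complete multipartite graph on $n-|\Gamma|$ new vertices, with parts $Y_1,\dots,Y_{r-2}$ of size $2\ell$ and a last part $Y_{r-1}$. Join $\Gamma$ completely to $Y_2,\dots,Y_{r-2}$. Split $Y_1$ into $M$ equal blocks, and join $v\in V(\Gamma)$ to the $j$th block for each $j\in S_v$. Call the resulting graph $G(\Gamma,n)$. Its \emph{core} is the subgraph induced by $V(\Gamma)\cup Y_1\cup Y_{r-1}$.
\end{construction}

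\begin{lemma}\label{lem:con}
If no vertex neighborhood in the core contains $K_{s,s}$, then $G(\Gamma,n)$ is an $(H_s,\beta)$-graph.
\end{lemma}
\begin{proof}
We have $|Y_{r-1}|\ge\ell$ and $qn-|\Gamma|-M\le\ell\le n/3$. So every degree is at least
\[
(2r-5-2\beta)\ell\ge(1-2q)n-2r(|\Gamma|+M)-\tfrac23\beta n\ge(1-2q-\beta)n.
\]
Each of the $r-3$ independent sets $Y_2,\dots,Y_{r-2}$ meets at most one part of a copy of $H_s$. Three parts would therefore lie in the core, giving a copy of $K_{1,s,s}$ there.
\end{proof}

\subsection{Auxiliary results}\label{sec:aux}
By \cite{ABGKM}, an $r$-chromatic graph $H$ has threshold $\frac{2r-5}{2r-3}$ if and only if $\cM(H)$ contains a forest and $H$ is not $r$-near-acyclic. Of the latter notion we only need that an $r$-near-acyclic graph can be made triangle-free by deleting $r-3$ independent sets. This is impossible for $H_s$, and $K_{1,s}\in\cM(H_s)$, so $\delta_\chi(H_s)=\frac{2r-5}{2r-3}$.

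Let $h=|H|$. For each $F\in\cM(H)$ we have $H\subseteq F\vee K_{r-2}[h]$. If $F$ is a forest, then greedy embedding shows that $F$-free graphs are $(h-1)$-degenerate. If $H$ has a critical edge, then $H\subseteq K_1\vee K_{r-1}[h]$, and $\cM(H)$ contains a forest $F_0$ with exactly one edge.

From \cite{KLSWWX} we use only the following edit distance statement, with one fixed value of $\xi$.

\begin{theorem}[{\cite[Theorem~3.1]{KLSWWX}}]\label{thm:rough}
Let $H$ be $r$-chromatic with $\delta_\chi(H)=1-2q$, and let $\xi>0$. There are $\beta_1,C_1>0$ such that every $n$-vertex $(H,\beta_1)$-graph with chromatic number at least $C_1$ differs in at most $\xi n^2$ edges from a complete $(r-1)$-partite graph whose parts have sizes $2qn,\dots,2qn,qn$, up to rounding.
\end{theorem}

The lower bounds use analysis on the cube; see \cite{OD} for background. For a finite set $U$ and a real function $f$ on its subsets, let $\nu_U(f)$ be the average of $f$ over $2^U$. Norms, inner products and variances refer to $\nu_U$, and families are identified with their indicator functions. Put $\partial_jf(S)=f(S\cup\{j\})-f(S\setminus\{j\})$. Then
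\begin{equation}\label{eq:drop}
\nu_U(f)-\nu_{U\setminus\{j\}}(f)=\tfrac12\nu_U(\partial_jf)\qquad(j\in U).
\end{equation}
For $\rho\in[0,1]$, let $P_\rho f(S)$ be the expected value of $f$ after the membership in $S$ of each element of $U$ is flipped independently with probability $\frac{1-\rho}2$. The operator $P_\rho$ multiplies Fourier coefficients of degree $k$ by $\rho^k$.

\begin{theorem}\label{thm:cube}
The following hold on $2^U$.
\begin{itemize}
\item[\rm(a)] {\rm(Kleitman \cite{Kleitman})} A union of $C$ intersecting families has measure at most $1-2^{-C}$.
\item[\rm(b)] {\rm(Kahn, Kalai and Linial \cite{KKL})} If $f$ is increasing and $\{0,1\}$-valued, then some $j\in U$ has $\nu_U(\partial_jf)\ge c_0\Var(f)\ln|U|/|U|$, where $c_0>0$ is absolute.
\item[\rm(c)] {\rm(Bonami \cite{Bonami})} Every real $f$ satisfies $\|P_\rho f\|_2\le\|f\|_{1+\rho^2}$.
\end{itemize}
\end{theorem}

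\section{Stability for \texorpdfstring{$\delta_\chi(H)=\frac{2r-5}{2r-3}$}{threshold (2r-5)/(2r-3)}}\label{sec:general}
The following lemma supplies the partition for both stability theorems.

\begin{lemma}\label{lem:structure}
Let $H$ be $r$-chromatic with $\delta_\chi(H)=1-2q$, and let $h=|H|$. There are $\beta_0,c>0$ depending only on $H$, and for each $0<\beta\le\beta_0$ a constant $C=C(H,\beta)$, such that every $(H,\beta)$-graph $G$ with $n\ge1/\beta$ and $\chi(G)\ge C$ has a $c\beta$-partition and a $C$-degenerate subgraph $D$ with the following properties.
\begin{itemize}
\item[\rm(a)] Each $G[B_i]$ contains no forest from $\cM(H)$, and all its edges lie in $D$.
\item[\rm(b)] For every component $\Gamma$ of $G[A]-E(D)$ with at least one edge, there is $i\in[r-2]$ such that each vertex of $\Gamma$ has at least $(\frac12-c\beta)|B_i|$ neighbors in $B_i$, and the weights $w(uv)=|N(u)\cap N(v)\cap B_i|/|B_i|$ satisfy
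\[
w(e)\le\beta^{h+2}\quad\text{for all }e\in E(\Gamma),\qquad
\sum_{e\in E(\Gamma[U])}w(e)^h\le c|U|\quad\text{for all }U\subseteq V(\Gamma).
\]
\end{itemize}
Here neighborhoods are taken in $G$. If $H$ has a critical edge, the statement also holds with $C$ independent of $\beta$, with $D$ edgeless, and with $w(e)<h/|B_i|$ in place of $w(e)\le\beta^{h+2}$.
\end{lemma}

\begin{proof}
We prove the two versions together and call the second the \emph{critical case}. Choose $\eta>0$ small in terms of $h$. Then choose $\beta_0\le\eta$ small and $C$ large, so that Theorem~\ref{thm:rough} applies with $\xi=\eta^4$. Constants implicit in $O(\cdot)$ depend only on $h$, not on $\eta$ or $\beta$. Since $n\ge\chi(G)\ge C$, we may assume that $n$ is large in terms of $\eta$ and, outside the critical case, also in terms of $\beta$. Every vertex has at most $t:=(2q+\beta)n$ non-neighbors, counting itself. Below, $F$ is an arbitrary forest in $\cM(H)$.

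\medskip\noindent\textbf{Step 1: a rough partition.}
From the parts given by Theorem~\ref{thm:rough}, discard the vertices lying in more than $\eta^2n$ edited pairs. At most $2\eta^2n$ vertices are discarded; call the remaining parts $V_1,\dots,V_{r-1}$.

Let $X$ be the set of vertices with at least $\eta n$ neighbors in every $V_i$. For $v\in X$, choosing vertices one at a time gives at least $(\eta n/2)^{(r-1)h}$ labeled copies of $K_{r-1}[h]$ in $N(v)$. Each such copy has fewer than $h$ common neighbors, so $|X|\le h(2/\eta)^{rh}$. In the critical case $X=\varnothing$, because $H\subseteq K_1\vee K_{r-1}[h]$. In both cases we may assume $|X|\le\beta n$.

Assign each vertex outside $X$ to an index $i$ such that it has fewer than $\eta n$ neighbors in $V_i$, with the vertices of $V_i$ assigned to $i$. Call the resulting classes $B_1,\dots,B_{r-2},W$. Then $|B_i|=(2q\pm\eta)n$ and $|W|=(q\pm\eta)n$, and each vertex has at most $2\eta n$ neighbors in its own class. Hence a vertex of $B_i$ has at most $t-|B_i|+2\eta n\le4\eta n$ non-neighbors outside $B_i$.

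A \emph{frame} is a labeled copy of $K_{r-2}[h]$ whose $i$th class lies in $B_i$ for each $i$. For every frame $T$, the graph $G[N(T)]$ is $F$-free. Since $\eta$ is small, greedy selection gives the following.
\begin{itemize}
\item[$(*)$] Fix $i\in[r-2]$ and sets $Z_j\subseteq B_j$ with $|Z_j|\ge|B_j|/3$ for $j\in[r-2]\setminus\{i\}$. Any $h$ distinct vertices of $B_i$ extend to a frame with $j$th class in $Z_j$ in at least $\prod_{j\ne i}(|B_j|/4)^h$ ways. Moreover, every frame has at least $h$ common neighbors in $W$.
\end{itemize}
In particular, a copy of $F$ in $G[B_i]$ would extend to $F\vee K_{r-2}[h]$. So $G[B_i]$ is $F$-free and has at most $h|B_i|$ edges.

\medskip\noindent\textbf{Step 2: the exceptional set.}
Put $x_i=t+2h-|B_i|$ and $x=\sum_{i\le r-2}x_i=O(\eta n)$. The number of non-adjacent pairs between $B_i$ and its complement is at most
\begin{equation}\label{eq:missing}
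\sum_{y\in B_i}\big(t-|B_i|+d_{B_i}(y)\big)\le x_i|B_i|.
\end{equation}
Thus $x_i\ge0$. Using $|X|\le\beta n$ and $\beta n\ge1$, we get
\begin{equation}\label{eq:sizes}
2qn-x\le|B_i|\le2qn+O(\beta n),\qquad |W|=qn+x\pm O(\beta n).
\end{equation}
For $v\in W$, let $a_i(v)=|B_i\setminus N(v)|/|B_i|$ and $a(v)=\sum_{i\le r-2}a_i(v)$. The vertex $v$ has at most $t-|W|+d_W(v)$ non-neighbors outside $W$, so \eqref{eq:sizes} gives
\begin{equation}\label{eq:a}
\big(a(v)-\tfrac12\big)(2qn-x)\le d_W(v)-\tfrac x2+O(\beta n).
\end{equation}
As $d_W(v)\le2\eta n$, it follows that $a(v)\le0.51$. Define
\[
B_{r-1}=\{v\in W:a(v)\le\tfrac1{2h}\},\qquad A_0=W\setminus B_{r-1},\qquad A=A_0\cup X.
\]
By \eqref{eq:missing}, $\sum_{v\in W}a(v)\le x$, so $|A_0|\le2hx$. Any $h$ vertices of $B_{r-1}$ have at least $|B_i|/2$ common neighbors in $B_i$ for each $i\le r-2$. By $(*)$ their common neighborhood contains a frame, so $G[B_{r-1}]$ is $F$-free too. In the critical case, taking $F=F_0$ shows that $B_1,\dots,B_{r-1}$ are independent.

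\medskip\noindent\textbf{Step 3: light and heavy edges.}
For an edge $e=uv$ of $G[W]$ and $i\in[r-2]$, let $w_i(e)=|N(u)\cap N(v)\cap B_i|/|B_i|$. Let $w(e)=\min_iw_i(e)$, and fix an index $i(e)$ attaining the minimum. Since $\sum_i(1-w_i(e))\le a(u)+a(v)\le1.02$, we have $w_j(e)\ge\frac13$ for all $j\ne i(e)$. The next claim is a weighted form of the double counting behind \cite[Lemma~10]{ABGKM}.

\begin{claim}\label{cl:weights}
For all $U\subseteq W$ we have $\sum_{e\in E(G[U])}w(e)^h=O(|U|)$. In the critical case, $w(e)<h/|B_{i(e)}|$ for every edge $e$ of $G[W]$.
\end{claim}
\begin{proof}
The edges with $w(e)|B_{i(e)}|<2h$ contribute $O(|U|n\cdot n^{-h})$ in total. For any other edge $uv$, by $(*)$, the set $N(u)\cap N(v)$ contains at least $w(uv)^h\prod_{j\le r-2}(|B_j|/4)^h$ frames. There are at most $\prod_{j\le r-2}|B_j|^h$ frames $T$, and for each of them $N(T)\cap U$ spans at most $h|U|$ edges. Double counting proves the first statement.

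If $w(e)|B_{i(e)}|\ge h$, then $(*)$ gives a frame $T$ such that $N(T)$ contains $e$ and has at least $h$ vertices. In the critical case $G[N(T)]$ then contains $F_0$, which is impossible.
\end{proof}

In the critical case, call every edge of $G[W]$ \emph{light}. Otherwise, call an edge $e$ of $G[W]$ light if $w(e)\le\beta^{h+2}$, and \emph{heavy} if not. In both cases a light edge has $w(e)=O(\beta)$, so $w(e)\le0.01$. By Claim~\ref{cl:weights}, the heavy edges form a $d$-degenerate graph with $d=O(\beta^{-h(h+2)})$. Hence the set $X'$ of vertices lying in more than $\beta n$ heavy edges has size at most $2d/\beta$. In the critical case we take $d=0$, and $X'=\varnothing$.

Let $J$ be the graph of light edges on $W$. If $uv\in E(J)$ and $i=i(uv)$, then
\begin{equation}\label{eq:light}
a_i(u)+a_i(v)\ge1-w(uv),
\end{equation}
so $a_i(u),a_i(v)\ge0.48$. Thus $u,v\in A_0$. As $a(v)\le0.51$, the index $i$ is determined by either endpoint, so it is constant on each component of $J$.

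The graph $J$ has no closed walk of length five. Indeed, consider such a walk in a component with index $i$. If $y\in B_i$ is adjacent to $k$ of its five positions, then $y$ is adjacent to both ends of at least $k-2$ of its steps. Averaging over $y$ gives $5\cdot0.49\le2+5\cdot0.01$, which is false.

\medskip\noindent\textbf{Step 4: linear error terms.}
We now use the chromatic number a second time, by a coloring argument in the spirit of \cite{Th07}.

\begin{claim}
We have $x=O(\beta n)$.
\end{claim}
\begin{proof}
For $v\in W\setminus X'$ we have $d_W(v)\le d_J(v)+\beta n$. Add \eqref{eq:a} for the two ends of an edge $uv$ of $J-X'$ and use \eqref{eq:light}. This gives $d_J(u)+d_J(v)\ge x-c_1\beta n$ for some $c_1=c_1(h)>0$.

Suppose $x\ge2c_1\beta n$. Then $U=\{v\in W:d_J(v)\ge x/4\}$ meets every edge of $J-X'$. Take a maximal set $Z\subseteq U$ whose members have pairwise disjoint $J$-neighborhoods. These neighborhoods lie in $A_0$, so $|Z|\le8h$. Each vertex of $U$ shares a $J$-neighbor with some $z\in Z$. The vertices which do so for a given $z$ are independent in $J$, since there is no closed walk of length five. Hence $\chi(J-X')\le8h+1$, and
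\[
\chi(G)\le(8h+1)(d+1)+|X|+|X'|+(r-2)h.
\]
The right side is bounded in terms of $H$ and $\beta$, and in terms of $H$ alone in the critical case. For large $C$ this is a contradiction.
\end{proof}

Now $|A|\le2hx+|X|=O(\beta n)$. The sets $B_i$ span at most $hn=O(\beta n^2)$ edges in total. With \eqref{eq:missing} and \eqref{eq:sizes}, this shows that we have an $O(\beta)$-partition.

Let $D$ consist of the heavy edges, the edges inside $B_1,\dots,B_{r-1}$, and the edges meeting $X\cup X'$. It is $(2d+2h+|X|+|X'|)$-degenerate, it is edgeless in the critical case, and (a) holds. Every edge of $G[A]-E(D)$ is an edge of $J-X'$. For $v\in W\setminus X'$ we have $d_W(v)\le|A_0|+\beta n=O(\beta n)$, so \eqref{eq:a} gives $a(v)\le\frac12+O(\beta)$. Together with Step~3, this proves (b).
\end{proof}

The neighborhoods in $B_i$ almost form a fractional coloring of $\Gamma$. Their overlaps are small, but the overlaps at one vertex may together cover its whole neighborhood, so we cannot just remove them. Instead we take a majority with a margin, as in the extremal families of the Ahlswede--Khachatrian theorem \cite{AK}, and then delete conflicting vertices, as in \cite{KMS}.

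\begin{proof}[Proof of Theorem~\ref{thm:general}{\rm(i)} and {\rm(ii)}]
Apply Lemma~\ref{lem:structure}, taking $C\ge1/\beta$. Part (i) is immediate. For (ii), let $\Gamma$, $i$ and $w$ be as in Lemma~\ref{lem:structure}(b). Every nonempty $U\subseteq V(\Gamma)$ has a vertex at which the values $w(e)^h$ of the edges of $\Gamma[U]$ sum to at most $2c$. We can therefore order $V(\Gamma)$ so that, for every $v$,
\begin{equation}\label{eq:back}
\sum_{u<v,\ uv\in E(\Gamma)}w(uv)^{h+1}\le2c\beta^{h+2}.
\end{equation}
Let $k=\lceil1/\beta\rceil$, and pick $y_1,\dots,y_k\in B_i$ independently and uniformly. Call $v$ a \emph{candidate} if $y_j\in N(v)$ for at least $(k+h+1)/2$ indices $j$. The number of such indices stochastically dominates a binomial variable with parameters $k$ and $\frac12-c\beta$. This variable has median $k/2-O(1)$ and takes each value with probability $O(k^{-1/2})$. So $v$ is a candidate with probability at least $\frac12-O(\sqrt\beta)$.

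If adjacent vertices $u,v$ are both candidates, then $y_j\in N(u)\cap N(v)$ for at least $h+1$ indices $j$. This has probability at most $k^{h+1}w(uv)^{h+1}$. The candidates with no earlier candidate neighbor form an independent set. By \eqref{eq:back}, it contains each vertex with probability at least
\[
\tfrac12-O(\sqrt\beta)-2ck^{h+1}\beta^{h+2}=\tfrac12-O(\sqrt\beta).
\]
Hence $\chi_f(\Gamma)\le2+O(\sqrt\beta)$ if $\beta_0$ is small, and (ii) follows after enlarging $c$.
\end{proof}

\section{Stability for \texorpdfstring{$\delta_\chi(K_r)$}{cliques}}\label{sec:clique}
We first show that a Kneser homomorphism exists as soon as every edge sees enough colors. The lemma extends Stahl's homomorphism $\KN(m,b)\to\KN(m-2,b-1)$ \cite{Stahl}. Kneser colorings are also viewed through the edges missed by each color class in \cite{partial}.

\begin{lemma}[Balancing]\label{lem:balance}
Let $1\le b\le m$ be integers. Suppose that the vertices of a graph $\Gamma$ have sets $S_v\subseteq[m]$ with $S_u\cap S_v=\varnothing$ and $|S_u|+|S_v|\ge2b$ for every edge $uv$. Then $\Gamma\to\KN(m,b)$.
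\end{lemma}
\begin{proof}
Call $v$ \emph{poor} if $|S_v|<b$ and \emph{rich} if $|S_v|>b$. Suppose some vertex is poor, and pick a color $j$ that it lacks. Add $j$ to the sets of all poor vertices, and remove it from the sets of all rich vertices.

Every neighbor of a poor vertex is rich, so adjacent sets remain disjoint. On an edge with a poor end, if the rich end loses $j$ then the poor end gains it. On any other edge, both sets still have size at least $b$. So the hypotheses are preserved, while $\sum_v\max\{0,b-|S_v|\}$ decreases. Repeat until no vertex is poor, and then take a $b$-subset of each set.
\end{proof}

\begin{lemma}\label{lem:round}
Let $0<\gamma<\eps<\frac12$, and let $\Gamma$ have at most $n$ vertices and $\chi_f(\Gamma)\le2+\gamma$. Then $\Gamma\to\KN_\eps(m)$ for every integer $m\ge\frac1\eps\big(2+\frac{\ln n}{\ln(\eps/\gamma)}\big)$.
\end{lemma}
\begin{proof}
Take a random independent set containing each vertex with probability at least $1/(2+\gamma)$. It never contains both ends of an edge, so it misses both ends with probability at most $1-2/(2+\gamma)\le\gamma/2$. Take $m$ independent samples $I_1,\dots,I_m$, and let $S_v=\{j:v\in I_j\}$.

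Put $b=\lceil(\frac12-\eps)m\rceil$ and $k=m-2b+1$. Then $k>2\eps m-1$, so $k\ge\frac32\eps m$ and $k\ge2\ln n/\ln(\eps/\gamma)$. An edge $uv$ has $|S_u|+|S_v|<2b$ only if at least $k$ samples miss it. The probability of this is at most
\[
\binom mk\Big(\frac\gamma2\Big)^k\le\Big(\frac{em\gamma}{2k}\Big)^k\le\Big(\frac\gamma\eps\Big)^k\le n^{-2}.
\]
There are fewer than $n^2$ edges, so some outcome satisfies the hypotheses of Lemma~\ref{lem:balance}.
\end{proof}

With $\gamma=c\sqrt\beta$, Lemma~\ref{lem:round} gives Theorem~\ref{thm:general}(iii).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the critical case of Lemma~\ref{lem:structure}. We obtain an $O(\beta)$-partition in which all $B_i$ are independent. Let $\Gamma$ be a component of $G[A]$ with at least one edge, and let $i$ be its index. For $v\in V(\Gamma)$, put
\[
S_v=(N(v)\cap B_i)\setminus\bigcup_{u:\,uv\in E(\Gamma)}N(u).
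\]
Adjacent vertices get disjoint sets, and
$|S_v|\ge(\frac12-O(\beta))|B_i|-h|A|=(\frac12-O(\beta))|B_i|$.
For uniform $y\in B_i$, the independent set $\{v:y\in S_v\}$ shows that $\chi_f(\Gamma)\le2+O(\beta)$. This proves (i) and (ii) for suitable $c$ and $\beta_0$. Part (iii) is Lemma~\ref{lem:round} with $\gamma=c\beta$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
Our examples must survive the removal of boundedly many independent sets. For this we use a standard consequence of the Kahn--Kalai--Linial theorem; compare \cite{DF}.

\begin{lemma}\label{lem:avoid}
Fix $C\in\mathbb N$ and $0<\tau<\frac12$, and let $M$ be large. If $\cR\subseteq2^{[M]}$ is a union of $C$ intersecting up-sets, then there is $U_0\subseteq[M]$ with $|U_0|\ge(1-\tau)M$ such that $\nu_U(\cR)\le\tau$ for all $U\subseteq U_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:drop}, $\nu_U(\cR)$ does not increase when $U$ shrinks, and by Theorem~\ref{thm:cube}(a) it is at most $1-2^{-C}$. Start with $U=[M]$. While $\nu_U(\cR)>\tau$ and $|U|\ge M/2$, the variance is at least $\tau2^{-C}$. By Theorem~\ref{thm:cube}(b) and \eqref{eq:drop}, deleting a suitable element then lowers $\nu_U(\cR)$ by $\Omega_{C,\tau}(\log M/M)$. The process therefore stops after $o(M)$ steps.
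\end{proof}

\subsection{Cliques}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In both parts $\Gamma$ is a subgraph of $\KN(M,b)$ with $b\ge(\frac12-\beta)M>M/3$, and each vertex is its own label. The core of $G=G(\Gamma,n)$ is then triangle-free, so $G$ is a $(K_r,\beta)$-graph by Lemma~\ref{lem:con}.

(i) Let $M$ be large, $b=\lceil(\frac12-\beta)M\rceil$, $\Gamma=\KN(M,b)$ and $n=\lceil6r(|\Gamma|+M)/\beta\rceil$. Then $|\Gamma|\ge\beta n/(13r)$, and $\chi(G)\to\infty$ with $M$. An $(r-1)$-coloring of $G-A$ splits $V(\Gamma)\setminus A$ into $r-1$ intersecting families. Let $\cR$ be the union of their up-closures. All $b$-sets outside $\cR$ belong to $A$.

The density of an up-set in the $i$th level of a cube is nondecreasing in $i$. Almost all subsets of $[M]$ have size at least $b$, so by Theorem~\ref{thm:cube}(a) the density of $\cR$ in level $b$ is at most $1-2^{1-r}+o(1)$. Thus $|A|\ge2^{-r}|\Gamma|$.

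Next take $U_0$ from Lemma~\ref{lem:avoid} with $\tau=\beta/10$. As $b\le|U_0|/2$, at most a $2\tau$-fraction of the $b$-subsets of $U_0$ lie in $\cR$. By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, an intersecting family contains at most a $b/|U_0|$-fraction of them. Hence
\[
\chi_f(G[A])\ge(1-2\tau)|U_0|/b\ge(1-3\tau)M/b\ge2+\beta.
\]

(ii) For an integer $k\ge1$, put $b=\lceil k/\beta\rceil$ and $M=2b+k\le5k/\beta$. As in the Schrijver--Hajnal graphs used in \cite{BCT}, let $\Gamma$ be the subgraph of $\KN(M,b)$ induced by the sets with no two cyclically consecutive elements. Schrijver \cite{Sch} proved that $\chi(\Gamma)=k+2$. Moreover,
\[
|\Gamma|+M=\frac M{M-b}\binom{M-b}k+M\le3\binom Mk\le3(5e/\beta)^k.
\]
So Construction~\ref{con} applies if $\beta n\ge18r(5e/\beta)^k$, which allows $k=(1-o(1))L$. If $\chi(G-A)\le r-1$ and $G[A]\to\KN_\eps(m)$, then $k+2\le\chi(G)\le2\eps m+r+1$, as required.
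\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Theorem~\ref{thm:lower}(ii) shows that (a) implies (b). Conversely, suppose $m/L\to\infty$, and let $\eps=\max\{c\sqrt\beta,4L/m\}=o(1)$. For large $n$ we have $L\ge1$, so $\beta\ge1/n$ and $2+\ln n/\ln(\eps/(c\beta))\le2+2L\le\eps m$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{General forbidden graphs}
\begin{proof}[Proof of Theorem~\ref{thm:counter}{\rm(i)}]
Choose $M,b$ with $b\ge(\frac12-\beta)M$ and $M-2b+2>sC$. Let $\Gamma$ be the Cartesian product of $\KN(M,b)$ and $K_s$: distinct vertices $(S,i)$ and $(S',i')$ are adjacent if $S=S'$, or if $i=i'$ and $S\cap S'=\varnothing$. Give $(S,i)$ the label $S$, and let $G=G(\Gamma,n)$ for a large $n$.

Consider neighborhoods in the core. For a vertex of $Y_{r-1}$ the neighborhood is independent. For a vertex of $Y_1$ its components have at most $s$ vertices. For $(S,i)$, every edge in the neighborhood meets one of the $s-1$ vertices $(S,i')$ with $i'\ne i$. None of these graphs contains $K_{s,s}$, so $G$ is an $(H_s,\beta)$-graph.

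Suppose $\chi(G-A)\le C$. For each $i$, the sets $S$ with $(S,i)\notin A$ induce a $C$-colorable subgraph of $\KN(M,b)$. As $\chi(\KN(M,b))>sC$, some $S$ has $(S,i)\in A$ for all $i\in[s]$. These vertices form a clique.
\end{proof}

For part (ii) we need a variant of the isoperimetric inequalities of Margulis \cite{Margulis} and Talagrand \cite{Talagrand} in which a set of vertices covers most of the edge boundary. Related robust versions appear in \cite{EKLM}. We give the usual semigroup proof, keeping track of the uncovered edges.

\begin{lemma}\label{lem:iso}
Let $f:2^U\to\{0,1\}$ be increasing, and let $X\subseteq2^U$ and $E_j\subseteq2^U$ for $j\in U$. Suppose that whenever $\partial_jf(S)=1$, we have $S\in X$, $S\triangle\{j\}\in X$ or $S\in E_j$. Then
\[
4\Var(f)\le\pi\Big(\nu_U(X)\sum_j\nu_U(\partial_jf)\Big)^{1/2}
+\int_0^1\sum_j\langle1_{E_j},P_\rho\partial_jf\rangle\,d\rho.
\]
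\end{lemma}
\begin{proof}
Expanding in the Fourier basis gives
\begin{equation}\label{eq:var}
\int_0^1\sum_j\langle\partial_jf,P_\rho\partial_jf\rangle\,d\rho
=4\sum_{T\ne\varnothing}\hat f(T)^2\int_0^1|T|\rho^{|T|-1}\,d\rho=4\Var(f).
\end{equation}
Fix $S$ and $\rho<1$. Encode the random set in the definition of $P_\rho f(S)$ as $y\in\{-1,1\}^U$. The coordinates $y_j$ are independent with variance $1-\rho^2$, and the covariance of $f(y)$ and $y_j$ is $\frac12(1-\rho^2)P_\rho\partial_jf(S)$. Since $f(y)$ has variance at most $\frac14$, Bessel's inequality gives
\[
\sum_j\big(P_\rho\partial_jf(S)\big)^2\le\frac1{1-\rho^2}.
\]
Both $\partial_jf$ and $P_\rho\partial_jf$ are nonnegative and unchanged by flipping $j$. The hypothesis and two applications of the Cauchy--Schwarz inequality therefore give
\begin{align*}
\sum_j\langle\partial_jf,P_\rho\partial_jf\rangle-\sum_j\langle1_{E_j},P_\rho\partial_jf\rangle
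&\le2\,\nu_U\Big(1_X\sum_j\partial_jf\cdot P_\rho\partial_jf\Big)\\
&\le\frac2{\sqrt{1-\rho^2}}\Big(\nu_U(X)\sum_j\nu_U(\partial_jf)\Big)^{1/2}.
\end{align*}
Integrate over $\rho$ and use \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}{\rm(ii)}]
Put $\tau=\beta/100$. Take $M$ large in terms of $\beta$ and $C$, and then $\Lambda$ large in terms of $M$ and $C$.

\medskip\noindent\textbf{Step 1: the graph.}
Let $\cP$ be the set of pairs $(U,S)$ with $S\subseteq U\subseteq[M]$ and $|S|\ge(\frac12-\beta)M$. The graph $\Gamma$ has vertex set $\cP\times[\Lambda]$. The vertex $(U,S,a)$ has label $S$ and lies in \emph{layer} $a$. Join any two vertices with disjoint labels. In addition, join $(U,S,a)$ and $(U,S',a)$ by a \emph{special} edge if $S\cup S'=U$ and $|S\cap S'|=1$. Let $G=G(\Gamma,n)$ for a large $n$.

Labels have size at least $0.4M$, and adjacent labels share at most one element, so $\Gamma$ is triangle-free. For each $j$, the edges whose two labels both contain $j$ form a matching. Hence, in the core, the neighborhood of a vertex of $Y_1$ has maximum degree at most one, and that of a vertex of $\Gamma$ is a star forest. Neighborhoods of vertices of $Y_{r-1}$ are independent. As $s\ge2$, Lemma~\ref{lem:con} shows that $G$ is an $(H_s,\beta)$-graph.

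\medskip\noindent\textbf{Step 2: choosing layers.}
Let $D$, $G'$ and $A$ be as in the statement, and fix a proper $C$-coloring of $G'-A$. The \emph{pattern} of a layer records, for each member of $\cP$, whether the corresponding vertex lies in $A$, and if not, its color. At least $\Lambda/(C+1)^{|\cP|}$ layers share a pattern, while $D$ has at most $C|\cP|\Lambda$ edges in $\Gamma$. By Tur\'an's theorem, for large $\Lambda$ there are $2^M+1$ layers with the same pattern and with no edge of $D$ between any two of them. Name them $a_*$ and $a_T$, for $T\subseteq[M]$.

For each color, the labels carrying that color in these layers form an intersecting family. Indeed, two disjoint labels could be taken in different layers, and would give a monochromatic edge of $G'-A$. Let $\cR$ be the union of the up-closures of these $C$ families, and take $U_0$ from Lemma~\ref{lem:avoid}. In the chosen layers, every vertex whose label is outside $\cR$ lies in $A$.

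Call $U\subseteq U_0$ \emph{large} if $|U|\ge(1-\beta)M$. For large $U$, Chebyshev's inequality shows that a uniform subset of $U$ has size at least $(\frac12-\beta)M$ and lies outside $\cR$ with probability at least $1-2\tau$.

\medskip\noindent\textbf{Step 3: a cube with small influences.}
Define $\theta\in[0,\frac12)$ by $\frac12-\theta=1/\max\{2,\chi_f(G'[A])\}$, and put $\sigma=\theta+\tau$. Let $I$ be a random independent set of $G'[A]$ containing each vertex with probability at least $\frac12-\theta$. We write $\E$ for expectation over $I$. Define random $\{0,1\}$-valued functions by
\[
f(S)=1\iff([M],T,a_T)\in I\text{ for some }T\subseteq S,\qquad
g_U(S)=1\iff(U,S,a_*)\in I.
\]
The function $f$ is increasing. By the choice of layers,
\begin{equation}\label{eq:disjoint}
f(S)f(S')=f(S)g_U(S')=0\qquad\text{whenever }S\cap S'=\varnothing.
\end{equation}
In particular, $\nu_U(f)\le\frac12$ always. By Step~2, every large $U$ satisfies
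\begin{equation}\label{eq:mean}
\E\,\nu_U(f)\ge\tfrac12-\sigma,\qquad\E\,\nu_U(g_U)\ge\tfrac12-\sigma.
\end{equation}

Put $\kappa=4\sigma/\beta\le4/\beta$. Starting with $U=U_0$, delete an element $j$ with $\E\,\nu_U(\partial_jf)>\kappa/M$ for as long as one exists. By \eqref{eq:drop}, after $\lceil\beta M/2\rceil$ deletions $\E\,\nu_U(f)$ would have dropped by more than $\sigma$, while $U$ would still be large. This contradicts \eqref{eq:mean}. So we reach a large set $U$, not depending on $I$, with
\begin{equation}\label{eq:inf}
\E\,\nu_U(\partial_jf)\le\kappa/M\qquad\text{for all }j\in U.
\end{equation}
From now on we work in $2^U$, and write $g=g_U$ and $\bar S=U\setminus S$.

\medskip\noindent\textbf{Step 4: covering the boundary.}
Let $X$ be the family of sets $S$ with $f(S)+g(\bar S)=0$ or $f(\bar S)+g(S)=0$. Both sums are at most one by \eqref{eq:disjoint}, so \eqref{eq:mean} gives $\E\,\nu_U(X)\le4\sigma$.

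Let $E_j$ be the family of sets $S$ for which $(U,S\cup\{j\},a_*)$ and $(U,\bar S\cup\{j\},a_*)$ are vertices joined by an edge of $D$. Such an edge is special, and it accounts for four sets $S$ and one index $j$. Since $D$ has at most $C2^{|U|}$ edges among the vertices $(U,\cdot,a_*)$, we get $\sum_j\nu_U(E_j)\le4C$. The families $E_j$ do not depend on $I$.

We check the hypothesis of Lemma~\ref{lem:iso}. Suppose that $j\in S$, $f(S)=1$ and $f(S\setminus\{j\})=0$, and that neither set lies in $X$. Then $f(\bar S)=0$ by \eqref{eq:disjoint}, so $g(S)=1$. Since $S\setminus\{j\}\notin X$, we also have $g(\bar S\cup\{j\})=1$. Thus $I$ contains both ends of a special edge, which must lie in $D$. Hence $S$ and $S\setminus\{j\}$ both belong to $E_j$.

Now take expectations in Lemma~\ref{lem:iso}. As $\nu_U(f)\le\frac12$, the left side has expectation at least $2\,\E\,\nu_U(f)\ge1-2\sigma$. By \eqref{eq:inf} and Cauchy--Schwarz, the first term on the right has expectation at most $\pi\sqrt{4\sigma\kappa}=4\pi\sigma/\sqrt\beta$.

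For the second term, let $p_j=\E\,\partial_jf$. This function takes values in $[0,1]$ and has mean at most $\kappa/M$. By Theorem~\ref{thm:cube}(c),
\[
\sum_j\langle1_{E_j},P_\rho p_j\rangle
\le\sum_j\nu_U(E_j)^{1/2}\,\|p_j\|_{1+\rho^2}
\le\sqrt{4CM}\Big(\frac4{\beta M}\Big)^{1/(1+\rho^2)}.
\]
For $M\ge4/\beta$ the last expression is at most $4\sqrt{C/\beta}$, and for each $\rho<1$ it tends to zero as $M\to\infty$. By dominated convergence its integral is $o(1)$, uniformly in $D$ and $A$. We conclude that
\[
1-2\sigma\le\frac{4\pi\sigma}{\sqrt\beta}+o(1).
\]
Since $\beta\le\frac1{10}$, for large $M$ this gives $\sigma\ge\sqrt\beta/14$, and so $\theta=\sigma-\tau\ge\sqrt\beta/16$. Therefore $\chi_f(G'[A])=1/(\frac12-\theta)\ge2+4\theta\ge2+\sqrt\beta/4$.
\end{proof}

\end{document}
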